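\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the Gu--Yung formula for the $L^p$ norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
Gu and Yung showed that the norm of a function $u \in L^p(\R^N)$ can be recovered from the measures of the level sets of $|u(x)-u(y)|/|x-y|^{N/p}$. Their proof, like the later ones we know, treats compactly supported functions first and then approximates. We give a half-page proof that handles every $u \in L^p(\R^N)$ at once. When each pair $(x,y)$ is ordered by the size of $|u|$, the formula becomes a single application of dominated convergence, and the dominating function supplies the accompanying weak-type bound. The same argument works for all $0<p<\infty$, on measure spaces with suitable volume growth, and for functions that are only assumed to vanish at infinity in measure.
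\end{abstract}

\maketitle

\section{Introduction}

This note gives a direct proof of a theorem of Gu and Yung \cite{GY}, which expresses the $L^p$ norm on $\R^N$ through level sets in $\R^N \times \R^N$. Write $\Leb^d$ for Lebesgue measure on $\R^d$, write $\kappa_N$ for the volume of the unit ball of $\R^N$, and let
\begin{equation}\label{eq:weak}
[F]_{L^{p,\infty}(\R^N \times \R^N)} := \sup_{\lambda>0} \lambda\, \Leb^{2N}\big(\{|F| \geq \lambda\}\big)^{1/p}
\end{equation}
be the weak-$L^p$ quasi-norm. Functions may be real or complex valued. The result to be proved is the following.

\begin{theorem}[Gu and Yung {\cite[Theorem 1.1]{GY}}]\label{thm:main}
Let $N \in \N$, $1 \leq p < \infty$ and $u \in L^p(\R^N)$. For $\lambda>0$ put
\begin{equation}\label{eq:E}
E_\lambda := \left\{ (x,y) \in \R^N \times \R^N \colon x \neq y,\ \frac{|u(x)-u(y)|}{|x-y|^{N/p}} \geq \lambda \right\}.
\end{equation}
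Then
\begin{equation}\label{eq:bounds}
(2\kappa_N)^{1/p} \|u\|_{L^p(\R^N)}
\leq \left[ \frac{u(x)-u(y)}{|x-y|^{N/p}} \right]_{L^{p,\infty}(\R^N \times \R^N)}
\leq 2\,(2\kappa_N)^{1/p} \|u\|_{L^p(\R^N)}
\end{equation}
and
\begin{equation}\label{eq:limit}
\lim_{\lambda \to 0^+} \lambda^p \Leb^{2N}(E_\lambda) = 2\kappa_N \|u\|_{L^p(\R^N)}^p.
\end{equation}
\end{theorem}

The constants in \eqref{eq:bounds} are those obtained in \cite{GY}, where the upper bound is attributed to Dom\'inguez and Milman \cite{DM}. The lower bound follows from \eqref{eq:limit}, so the substance of the theorem is the limit. We prove all three assertions in Section~\ref{sec:proof}, using only Tonelli's theorem, Chebyshev's inequality and dominated convergence.

Theorem~\ref{thm:main} belongs to a line of work on the endpoints of the scale of fractional Sobolev spaces $W^{s,p}$. After renormalization, the Gagliardo semi-norm tends to a multiple of $\|\nabla u\|_{L^p}$ as $s \to 1^-$, by Bourgain, Brezis and Mironescu \cite{BBM}, and to a multiple of $\|u\|_{L^p}$ as $s \to 0^+$, by Maz'ya and Shaposhnikova \cite{MS}. Brezis, Van Schaftingen and Yung \cite{BVY} found that one can work at $s=1$ itself if the $L^p$ norm on $\R^N \times \R^N$ is replaced by \eqref{eq:weak}. Theorem~\ref{thm:main} is the corresponding statement at $s=0$.

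The proof in \cite{GY} has three parts. The first is the upper bound in \eqref{eq:bounds}. The second is \eqref{eq:limit} for $u$ supported in a ball $B_R$. In the third, a general $u$ is split into $u\mathbf{1}_{B_R}$ and a tail, and $E_\lambda$ is compared from both sides with level sets of these pieces at heights $(1\pm\sigma)\lambda$ and $\sigma\lambda$. One then takes successive limits in $\lambda$, $R$ and $\sigma$. Brezis, Seeger, Van Schaftingen and Yung \cite[Theorem 6]{BSVY} extended the theorem to a family of weighted measures. Theirs is the shortest earlier proof we know; it streamlines the second part and keeps the other two. The scheme of \cite{GY} also underlies the anisotropic version of Gu and Huang \cite{GH}, the Orlicz version of K\v{r}epela, Mihula and Soria \cite{KMS}, and the metric version of Buccheri and G\'orny \cite{BG}.

It would be more direct to find the limit for each fixed $x$ and then integrate. Such a pointwise limit was computed by Wang \cite[Theorem 3.6]{W} for compactly supported H\"older functions. In our notation it reads
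\begin{equation}\label{eq:pointwise}
\lim_{\lambda \to 0^+} \lambda^p \Leb^N\big(\{y \colon (x,y) \in E_\lambda\}\big) = \kappa_N |u(x)|^p.
\end{equation}
But the integral of the right-hand side is only half of the limit in \eqref{eq:limit}. The other half escapes to infinity in $x$, so for $u \neq 0$ the functions on the left have no integrable majorant.

Our observation is that this obstacle disappears if \emph{each pair is counted at the point where $|u|$ is larger}. When $|u(y)| \leq |u(x)|$, we have $|u(x)-u(y)| \leq 2|u(x)|$, and this makes a multiple of $|u(x)|^p$ a majorant. Compact support then plays no role, the whole approximation argument is removed, and the upper bound in \eqref{eq:bounds} is just the integral of the majorant.

The other ingredients are not new. Halving $E_\lambda$ by symmetry, and comparing its sections with balls up to a set of finite measure, are ideas from the compactly supported case in \cite{GY}. There the pairs are ordered by $|x|<|y|$ and the exceptional set is $B_R$, whereas we order by $|u|$ and use the set $\{|u|>\eps\}$. The inequality $|a-b| \leq 2\max\{|a|,|b|\}$ is the basis of the usual proof of the upper bound. Dominated convergence is used in \cite{BG} for functions of bounded support, and ordering two points by the values of a function is a familiar device for symmetric double integrals.

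Since the proof uses nothing about $\R^N$ except the volume of balls, it also gives a more general statement.

\begin{theorem}\label{thm:general}
Let $(X,\mu)$ be a $\sigma$-finite measure space, and let $\rho \colon X \times X \to [0,\infty)$ be symmetric and measurable for the product $\sigma$-algebra. Put $V(x,r) := \mu(\{y \colon 0<\rho(x,y) \leq r\})$. Assume that there are $C,\kappa \in (0,\infty)$ such that, for every $x \in X$,
\begin{equation}\label{eq:growth}
V(x,r) \leq Cr \quad \text{for all } r>0, \qquad \lim_{r \to \infty} \frac{V(x,r)}{r} = \kappa.
\end{equation}
Let $0<p<\infty$, let $u \colon X \to \mathbb{C}$ be measurable with $\mu(\{|u|>\eps\})<\infty$ for every $\eps>0$, and put $E_\lambda := \{(x,y) \colon 0 < \lambda \rho(x,y)^{1/p} \leq |u(x)-u(y)|\}$. Then, with values in $[0,\infty]$,
\begin{equation}\label{eq:genlimit}
\lim_{\lambda \to 0^+} \lambda^p (\mu \otimes \mu)(E_\lambda) = 2\kappa \int_X |u|^p \, d\mu
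\end{equation}
and
\begin{equation}\label{eq:genbound}
\sup_{\lambda>0} \lambda^p (\mu \otimes \mu)(E_\lambda) \leq 2^{p+1} C \int_X |u|^p \, d\mu.
\end{equation}
If $u \geq 0$, the factor $2^{p+1}$ in \eqref{eq:genbound} can be replaced by $2$.
\end{theorem}

On $\R^N$ one takes $\rho(x,y) = |x-y|^N$ and $C=\kappa=\kappa_N$. Thus, if all the sets $\{|u|>\eps\}$ have finite measure, finiteness of the quasi-norm in \eqref{eq:bounds} already implies that $u \in L^p(\R^N)$. Moreover, for $u \geq 0$ the first inequality in \eqref{eq:bounds} is an equality. On a metric measure space, the choice $\rho = d^s$ recovers \cite[Theorem 3.1]{BG}, without the hypothesis made there that the measure of a ball is continuous in its radius. Theorem~\ref{thm:general} is proved in Section~\ref{sec:general} and is not needed for Theorem~\ref{thm:main}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

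\begin{proof}
Changing $u$ on a null set changes $E_\lambda$ by a null set, so we take $u$ to be Borel and everywhere finite. For $t \geq 0$, the punctured ball $B_\lambda(x,t) := \{y \colon 0 < \lambda |x-y|^{N/p} \leq t\}$ satisfies
\begin{equation}\label{eq:ball}
\lambda^p \Leb^N(B_\lambda(x,t)) = \kappa_N t^p,
\end{equation}
and $(x,y) \in E_\lambda$ means that $y \in B_\lambda(x,|u(x)-u(y)|)$. Let
\begin{align*}
S_\lambda(x) &:= \{y \colon (x,y) \in E_\lambda,\ |u(y)| < |u(x)|\},\\
T_\lambda(x) &:= \{y \colon (x,y) \in E_\lambda,\ |u(y)| \leq |u(x)|\}.
\end{align*}
Exchanging $x$ and $y$ maps the part of $E_\lambda$ where $|u(y)|>|u(x)|$ onto the part where $|u(y)|<|u(x)|$. Hence, by Tonelli's theorem,
\begin{equation}\label{eq:tonelli}
\lambda^p \Leb^{2N}(E_\lambda) = \int_{\R^N} f_\lambda(x)\,dx,
\qquad f_\lambda(x) := \lambda^p \Leb^N(S_\lambda(x)) + \lambda^p \Leb^N(T_\lambda(x)).
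\end{equation}
The triangle inequality gives $S_\lambda(x) \subseteq T_\lambda(x) \subseteq B_\lambda(x,2|u(x)|)$, so by \eqref{eq:ball},
\begin{equation}\label{eq:majorant}
0 \leq f_\lambda(x) \leq 2^{p+1} \kappa_N |u(x)|^p.
\end{equation}

We claim that $f_\lambda(x) \to 2\kappa_N |u(x)|^p$ as $\lambda \to 0^+$, for every $x$. By \eqref{eq:majorant} we may assume that $a := |u(x)|>0$. Let $0<\eps<a$. The set $G := \{|u|>\eps\}$ has finite measure by Chebyshev's inequality. For $y \notin G$ we have $|u(y)|<a$ and $a-\eps \leq |u(x)-u(y)| \leq a+\eps$. Therefore
\begin{equation}\label{eq:sandwich}
B_\lambda(x,a-\eps) \setminus G \subseteq S_\lambda(x) \subseteq T_\lambda(x) \subseteq B_\lambda(x,a+\eps) \cup G,
\end{equation}
and \eqref{eq:ball} yields
\[
\kappa_N (a-\eps)^p - \lambda^p \Leb^N(G) \leq \tfrac12 f_\lambda(x) \leq \kappa_N (a+\eps)^p + \lambda^p \Leb^N(G).
\]
Letting $\lambda \to 0^+$ and then $\eps \to 0^+$ proves the claim.

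Dominated convergence in \eqref{eq:tonelli}, with the majorant \eqref{eq:majorant}, now gives \eqref{eq:limit}. The supremum over $\lambda$ is at least the limit, which gives the lower bound in \eqref{eq:bounds}. Integrating \eqref{eq:majorant} gives the upper bound.
\end{proof}

\section{Extension to measure spaces}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Put $B_\lambda(x,t) := \{y \colon 0 < \lambda \rho(x,y)^{1/p} \leq t\}$. This set is empty if $t=0$, and has measure $V(x,t^p/\lambda^p)$ if $t>0$. So \eqref{eq:growth} provides the following substitute for \eqref{eq:ball}:
\begin{equation}\label{eq:genball}
\lambda^p \mu(B_\lambda(x,t)) \leq C t^p, \qquad \lim_{\lambda \to 0^+} \lambda^p \mu(B_\lambda(x,t)) = \kappa t^p.
\end{equation}
Define $S_\lambda(x)$, $T_\lambda(x)$ and $f_\lambda(x)$ as in Section~\ref{sec:proof}, with $\mu$ in place of $\Leb^N$. Since $\rho$ is symmetric and $\mu$ is $\sigma$-finite, we again have
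\[
\lambda^p (\mu \otimes \mu)(E_\lambda) = \int_X f_\lambda \, d\mu.
\]

The inclusions $S_\lambda(x) \subseteq T_\lambda(x) \subseteq B_\lambda(x,2|u(x)|)$ give $f_\lambda \leq 2^{p+1} C |u|^p$, and \eqref{eq:genbound} follows. If $u \geq 0$, then $0 \leq u(x)-u(y) \leq u(x)$ for $y \in T_\lambda(x)$. In that case $T_\lambda(x) \subseteq B_\lambda(x,u(x))$, and the bound improves to $f_\lambda \leq 2C u^p$.

Suppose that $0<\eps<a=|u(x)|$. The inclusions \eqref{eq:sandwich} hold as before, and $\mu(G)<\infty$ by hypothesis. By \eqref{eq:genball},
\[
2\kappa (a-\eps)^p \leq \liminf_{\lambda \to 0^+} f_\lambda(x) \leq \limsup_{\lambda \to 0^+} f_\lambda(x) \leq 2\kappa (a+\eps)^p.
\]
Since $\eps$ is arbitrary, and $f_\lambda$ vanishes wherever $u$ does, $f_\lambda \to 2\kappa |u|^p$ everywhere. Now \eqref{eq:genlimit} follows from dominated convergence if $\int_X |u|^p\,d\mu$ is finite, and from Fatou's lemma if it is infinite.
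\end{proof}

\end{document}
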